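\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Conformality, Unitarity and Bulk Supersymmetry in the Brane World}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a codimension one brane inside a BPS domain wall that connects AdS
and Minkowski vacua. It has been argued that the linearized equations in
this setup are generically solvable only for a conformal brane theory, and
that bulk supersymmetry protects both conformality and the vanishing of the
brane cosmological constant. We show that the equations are solvable for
non-conformal sources, and that conformality is instead enforced by
unitarity. If the brane theory couples only to the induced metric and its
Einstein-Hilbert coefficient is non-negative, then either its
energy-momentum tensor is traceless as an operator or unitarity fails at
zero momentum. This holds to all orders in brane matter loops. A brane
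kinetic term for the bulk scalar lifts the restriction. We then prove,
without linearizing and without a symmetry ansatz, that one Killing spinor
on each side of the brane forces its cosmological constant to equal its
vacuum energy. We find the exact range of cosmological constants of
maximally symmetric branes in a half-supersymmetric bulk, and construct de
Sitter branes and non-conformal cosmologies which leave the BPS wall
undeformed. Bulk supersymmetry therefore protects neither property.
\end{abstract}
\maketitle

\section{Introduction}

Brane World models confine gauge and matter fields to a hypersurface in a
higher dimensional space-time, and let gravity propagate everywhere
\cite{RubSh,RS}. When the transverse space has infinite volume,
supersymmetry breaking on the brane need not affect the bulk. This raises
the question of whether bulk supersymmetry can constrain the brane
cosmological constant \cite{DGP0,witten}. Newton's law in such models comes
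from an Einstein-Hilbert term on the brane \cite{DGP}.

Kakushadze \cite{K1,K2} proposed to place a tensionless brane inside a
smooth BPS domain wall running from an AdS vacuum to a Minkowski vacuum. The
slices of such a wall are flat, which suggests that bulk supersymmetry keeps
the brane flat. The main result of \cite{K2} is that the linearized
equations appear to be overdetermined unless the brane theory is conformal,
so that bulk supersymmetry would protect conformality as well. The
conformality argument was extended to walls of finite volume in \cite{KL}.

Several other developments bear on these statements. Brane bending is
essential for the response to the trace of the energy-momentum tensor
\cite{GT}, and the associated mode can be a ghost \cite{PRZ}. Charmousis,
Gregory and Padilla \cite{CGP} showed, for pure gravity in the bulk, that a
brane Einstein-Hilbert term contributes to this mode with the ghost sign.
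They also found a degenerate limit which admits only traceless sources.
Charmousis, Kiritsis and Nitti \cite{CKN} included a bulk scalar, computed
the propagators, and gave sufficient conditions for stability. In these
analyses the brane is described by a local two-derivative action and
external sources. As for curved branes, static de Sitter branes in
Einstein-scalar models generically require modified bulk asymptotics
\cite{GKNW}, and moving branes have been studied in the probe approximation
\cite{mirage,ACFKN}. Cordero and Vilenkin \cite{CV} observed that a brane
which solves its own Einstein equations does not disturb the bulk, and
called it a stealth brane.

In this paper we determine when conformality is required in the setup of
\cite{K2}, and what a supersymmetric bulk implies for the brane. The
obstruction found in \cite{K2} turns out to be a coordinate effect. There is
nevertheless a conformality theorem, which follows from unitarity and
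applies to an interacting quantum field theory on the brane. Its assumption
on the couplings cannot be dropped. A brane that also couples to the bulk
scalar can be non-conformal, and can even carry a large Planck mass with no
unhealthy pole below any given cutoff. The latter addresses, at the
linearized level, the problem raised at the end of \cite{K2}. At the
non-linear level we prove a converse to the observation of \cite{CV}: a
supersymmetric bulk forces a brane in its vacuum state to be a stealth
brane. It follows that no vacuum energy is screened.

Section II describes the model. In section III we solve the linearized
equations and discuss conformality. In section IV we analyze the full
equations with a supersymmetric bulk. We comment on the scope of the results
in section V.

\section{The Setup}

Let $d\equiv D-1\geq4$ be the dimension of the brane world-volume $\Sigma$,
and let $c\equiv4/(d-1)$. The action is
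\begin{align}
 S&=M^{d-1}\int d^Dx\sqrt{-G}\left[R-c(\nabla\phi)^2-V(\phi)\right]
 +S_\Sigma~,\\
 S_\Sigma&=\int_\Sigma d^dx\sqrt{-\widehat G}\left[U\widehat R-\sigma(\phi)
 -\tfrac12Z(\widehat\nabla\phi)^2\right]+S_{\rm matter}~,\label{brane}
\end{align}
where hats refer to the induced metric, and $U$ and $Z$ are constants. The
model of \cite{K2} has $U=\widehat M_P^{D-3}$, $\sigma=U\widehat\Lambda$ and
$Z=0$. Throughout, $S_\Sigma$ depends on the bulk fields only through
$\widehat G_{\mu\nu}$ and $\phi|_\Sigma$. As in \cite{K2}, it contains no
extrinsic curvature terms.

The potential is $V=W_\phi^2-4d\,W^2/(d-1)^2$, and the BPS wall is
\begin{equation}\label{wall}
 ds^2=dy^2+e^{2A(y)}\eta_{\mu\nu}dx^\mu dx^\nu~,\qquad
 \phi'=\alpha W_\phi~,\qquad A'=\beta W~,
\end{equation}
with $\alpha=\sqrt{d-1}/2$ and $\beta=-2/(d-1)^{3/2}$. A prime denotes
$d/dy$. We take $W$ to have non-degenerate critical points $\phi_-<\phi_+$,
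with $W_\phi>0$ between them and $W(\phi_+)=0$. Then $A'$ decreases from
$k\equiv\beta W(\phi_-)>0$ at the AdS end $y\to-\infty$ to zero at the
Minkowski end $y\to+\infty$, where $A$ has a finite limit. The example of
\cite{K2} is
\begin{equation}\label{example}
 W=\xi\left[v^2\phi-\tfrac13\phi^3-\tfrac23v^3\right]~,\qquad
 \xi>0~,\quad 0<v\ll1~.
\end{equation}
Since $(d-1)A''=-c\phi'^2$, we can introduce the positive functions
\begin{equation}\label{romega}
 r\equiv\frac{A'}{\phi'}~,\qquad
 \omega\equiv-\frac{A''}{A'^2}=\frac{c}{(d-1)r^2}~.
\end{equation}

The total brane sources, which include the contribution of the
$\widehat R$ term, are defined by
\begin{equation}
 \delta S_\Sigma=\int_\Sigma d^dx\sqrt{-\widehat G}\left[\tfrac12
 \widetilde T^{\mu\nu}\delta\widehat G_{\mu\nu}+\widetilde J\,\delta\phi
 \right]~.
\end{equation}
In the notation of \cite{K2}, $\widetilde J=2c\widetilde\Theta$. Let $n$ be
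the unit normal, $K_{\mu\nu}=\nabla_\mu n_\nu$ the extrinsic curvature, and
$[\,\cdot\,]$ the jump in the direction of $n$. The induced metric and
$\phi$ are continuous, and the junction conditions are
\begin{equation}\label{junction}
 [K_{\mu\nu}-K\widehat G_{\mu\nu}]=-\tfrac12M^{1-d}\widetilde T_{\mu\nu}~,
 \qquad 2c\,[\partial_n\phi]=-M^{1-d}\widetilde J~.
\end{equation}
On each side the $(nn)$ Einstein equation reads
\begin{equation}\label{ham}
 K^2-K_{\mu\nu}K^{\mu\nu}-\widehat R
 =c(\partial_n\phi)^2-c(\widehat\nabla\phi)^2-V~.
\end{equation}
Its jump is the familiar balance of normal forces \cite{BC},
\begin{equation}\label{force}
 \overline K^{\mu\nu}\widetilde T_{\mu\nu}
 +\overline{\partial_n\phi}\,\widetilde J=0~,
\end{equation}
where the bar is the average over the two sides. This is the equation of
motion for the position of the brane, which therefore need not be imposed
separately.

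A flat brane can sit at $y=y_0$ in the smooth wall if
$\sigma=\sigma_\phi=0$ there, with the vacuum energy of the matter included
in $\sigma$. We set $A(y_0)=0$.

\section{Brane Matter Sources}

We now perturb this flat solution by a conserved source $T_{\mu\nu}$ and a
scalar source $J$ on the brane. We work at Euclidean momentum $p^2>0$ and
continue analytically. Let us stress that the brane theory itself need not
be weakly coupled.

\subsection{Equations of Motion}

On each side of the brane separately, choose coordinates in which
$\phi=\phi(y)$ is unperturbed and
\begin{equation}
 ds^2=(1+2\chi)dy^2+2\partial_\mu B\,dx^\mu dy
 +e^{2A}\left[(1+2\zeta)\eta_{\mu\nu}+h_{\mu\nu}\right]dx^\mu dx^\nu~,
\end{equation}
with $h_{\mu\nu}$ transverse and traceless. A transverse part of
$G_{\mu y}$ is set to zero by the $(\mu y)$ equation. The treatment of the
constraints below is the one used in cosmological perturbation theory
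\cite{Mald}. The slices of constant $y$ have extrinsic curvature
\begin{equation}
 {\cal K}^\mu{}_\nu=(A'+\zeta'-A'\chi)\delta^\mu_\nu
 +\tfrac12h'^\mu{}_\nu-e^{-2A}\partial^\mu\partial_\nu B
\end{equation}
and scalar curvature $-2(d-1)e^{-2A}\Box\zeta$. The $(\mu y)$ equation, the
$(yy)$ equation and the scalar field equation give, in this order,
\begin{gather}
 \chi=\zeta'/A'~,\qquad
 \Box B=\Box\zeta/A'+\omega e^{2A}\zeta'~,\label{constraints}\\
 \chi'+(dA'+2\phi''/\phi')\chi+e^{-2A}\Box B=0~.
\end{gather}
The remaining scalar equations follow from the Bianchi identities, as
$A'\neq0$. After eliminating $\chi$ and $B$, we find that $\zeta$ and
$h_{\mu\nu}$ both obey an equation of the form
\begin{equation}\label{mode}
 (\Omega e^{dA}u')'=p^2\,\Omega e^{(d-2)A}u~,
\end{equation}
with $\Omega=\omega$ for $\zeta$ and $\Omega=1$ for $h_{\mu\nu}$.

The solution of finite action with $u(y_0)=1$ minimizes a positive
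functional. Define
\begin{equation}\label{N}
 N(p^2)\equiv\min_{u(y_0)=1}\int_{-\infty}^\infty dy\,\Omega
 \left[e^{dA}u'^2+p^2e^{(d-2)A}u^2\right]=-\Omega(y_0)[u']~.
\end{equation}
We write $N_0$ for $\Omega=\omega$ and $N_2$ for $\Omega=1$. The inverse of
$N$ is the Green's function of (\ref{mode}) at the brane, so the spectral
theorem gives
\begin{equation}\label{spectral}
 \frac1{N(p^2)}=\int_{[0,\infty)}\frac{d\varrho(s)}{p^2+s}~,\qquad
 d\varrho\geq0~.
\end{equation}
The total weight of $\varrho$ is infinite, because a $\delta$-function is
not square integrable. Its weight at $s=0$ comes from the constant mode and
equals $(\int dy\,\Omega e^{(d-2)A})^{-1}$. This integral diverges at the
Minkowski end in both cases (note that $\omega=(1/A')'$). Hence
\begin{equation}\label{limits}
 p^2/N\to0\quad(p^2\to0)~,\qquad p^2/N\to\infty\quad(p^2\to\infty)~.
\end{equation}

In these coordinates the brane lies at $y=y_0+\pi(x)$. Continuity of $\phi$
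makes $\pi$ the same on both sides. The induced metric is
$(1+2\psi)\eta_{\mu\nu}+h_{\mu\nu}$ and the induced scalar fluctuation is
$\varphi$, where
\begin{equation}
 \psi=\zeta+A'\pi~,\qquad\varphi=\phi'\pi~.
\end{equation}
From here on, background quantities without an argument are evaluated at
$y_0$. It follows that $h_{\mu\nu}$ and $\zeta=\psi-r\varphi$ are
continuous. We also have
\[
 K^\mu{}_\nu={\cal K}^\mu{}_\nu+A''\pi\delta^\mu_\nu
 -\partial^\mu\partial_\nu\pi~,\qquad
 \partial_n\phi=\phi'(1-\chi)+\phi''\pi~.
\]
Using (\ref{constraints}), the jumps are
\begin{equation}
 [K_{\mu\nu}]=\tfrac12[h'_{\mu\nu}]-\partial_\mu\partial_\nu[B]~,\qquad
 \Box[B]=\omega[\zeta']~,\qquad[\partial_n\phi]=-[\zeta']/r~.
\end{equation}
A conserved tensor is determined by its trace and its transverse traceless
(TT) part. With the help of (\ref{romega}) and (\ref{N}), the junction
conditions are therefore equivalent to
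\begin{equation}\label{linjunction}
 \widetilde T^{TT}_{\mu\nu}=M^{d-1}N_2h_{\mu\nu}~,\qquad
 \widetilde T={\cal N}\zeta~,\qquad\widetilde J=-r{\cal N}\zeta~,
\end{equation}
where ${\cal N}\equiv2(d-1)M^{d-1}N_0$.

Next, integrate out the brane fields. Let $\Psi=(\psi,\varphi)^T$ and
$j=(T,J)^T$, with $T\equiv T^\mu_\mu$. By covariance, the quadratic effective
Lagrangian on the brane is
\begin{equation}
 -\tfrac14h^{\mu\nu}\Pi_2h_{\mu\nu}-\tfrac12\Psi^T\Pi\Psi
 +\tfrac12T^{\mu\nu}h_{\mu\nu}+j^T\Psi~,
\end{equation}
with a form factor $\Pi_2(p^2)$ and a symmetric $2\times2$ matrix
$\Pi(p^2)$. The explicit terms in (\ref{brane}) give
\begin{equation}\label{tree}
 \Pi_2=Up^2~,\qquad\Pi={\rm diag}(-\kappa p^2,\,b)~,\qquad
 \kappa\equiv2(d-1)(d-2)U~,\qquad b\equiv Zp^2+\sigma_{\phi\phi}~.
\end{equation}
The total sources are $T^{TT}_{\mu\nu}-\Pi_2h_{\mu\nu}$ and $j-\Pi\Psi$, so
(\ref{linjunction}) becomes
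\begin{equation}\label{D}
 (M^{d-1}N_2+\Pi_2)h_{\mu\nu}=T^{TT}_{\mu\nu}~,\qquad{\cal D}\Psi=j~,\qquad
 {\cal D}\equiv\Pi+{\cal N}\begin{pmatrix}1&-r\\-r&r^2\end{pmatrix}~.
\end{equation}
The exchange amplitude between the sources is
\begin{equation}\label{amp}
 {\cal A}=\frac{T^*_{\mu\nu}T^{\mu\nu}-|T|^2/(d-1)}{2(M^{d-1}N_2+\Pi_2)}
 +j^\dagger{\cal D}^{-1}j~.
\end{equation}
This has the same structure as the amplitude obtained in \cite{CKN} for
two-derivative branes with tension.

For the action of \cite{K2} we have
\begin{equation}
 \det{\cal D}={\cal N}(\sigma_{\phi\phi}-\kappa r^2p^2)
 -\kappa\sigma_{\phi\phi}p^2~.
\end{equation}
By (\ref{limits}) this vanishes identically only if
$U=\sigma_{\phi\phi}=0$. Otherwise its zeros are isolated, and they are
poles of the propagator. We conclude:

\medskip\noindent{\bf Result 1.} {\em In the model of \cite{K2}, unless
$U=\sigma_{\phi\phi}=0$, the linearized equations have a unique solution of
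finite action for arbitrary conserved $T_{\mu\nu}$ and arbitrary $J$, at all
$p^2>0$ other than isolated poles. If $U=\sigma_{\phi\phi}=0$, the only
condition on the sources is $rT+J=0$.}\medskip

Let us compare this with \cite{K2}, where two conditions were imposed. The
first is $r\widetilde T+\widetilde J=0$. This is the linearization of
(\ref{force}), and in general it is an equation for $\pi$. The second is
$\widetilde J=0$. It was obtained by requiring the metric components to be
continuous in the gauge where $\phi$ is unperturbed, which amounts to
$[\chi]=0$. However, $\chi$ is a lapse. The transformation
$\delta y=\int\chi\,dy$ used to reach Gaussian normal coordinates removes
its jump, and in those coordinates the metric is continuous while $\phi$ has
the kink required by (\ref{junction}). As a check, the equation for the
function $w$ in section III B of \cite{K2} is (\ref{mode}) with
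$\Omega=\omega$ and a unit source, written in the conformal coordinate. Its
solution at $p=0$, regarded there as evidence of an inconsistency, is the
zero momentum limit of this Green's function.

\subsection{Conformality}

Suppose that the brane theory is a unitary quantum field theory which
couples to the bulk only through the induced metric. Then
$\Pi={\rm diag}(\Pi_0,0)$, and we take $J=0$. Thus $\widetilde J=0$, and
(\ref{linjunction}) gives $\widetilde T=0$ and $\zeta=0$. Consequently
\begin{equation}\label{dilaton}
 \psi=A'\pi=T/\Pi_0~,\qquad j^\dagger{\cal D}^{-1}j=|T|^2/\Pi_0(p^2)~.
\end{equation}
The bulk Planck scale has dropped out of the scalar amplitude. The position
of the brane acts as a dilaton, and its only kinetic operator is the one
supplied by the brane theory.

Up to contact terms, $-\Pi_0$ is the two-point function of the trace of the
brane energy-momentum tensor. It has no constant term, since the flat brane
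is a solution. For any $s_0>0$ its K\"all\'en-Lehmann representation can be
written as
\begin{equation}\label{KLrep}
 \Pi_0(p^2)=-\kappa p^2-p^4\left[\int_{[0,s_0]}\frac{d\lambda(s)}{p^2+s}
 +{\cal R}(p^2)\right]~.
\end{equation}
Here $\kappa$ is given by (\ref{tree}) with the renormalized value of $U$.
The measure $\lambda$ is non-negative, and $s^2d\lambda(s)$ is the spectral
measure of the trace. The remainder ${\cal R}$ is analytic away from
$p^2\leq-s_0$ and includes all higher derivative counterterms. A weight of
$\lambda$ at $s=0$ allows for massless brane scalars with a linear coupling
to $\widehat R$. We assume that $\lambda$ is finite on $[0,s_0]$ and that
$\Pi_2=O(p^2)$. These assumptions say that the induced Planck mass has no
infra-red divergence, and they hold, in particular, in any gapped theory.

We need only the following necessary condition for unitarity of the coupled
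system. An amplitude with a positive spectral representation near $p^2=0$
has at most a simple pole there, due to massless gravitons and scalars:
\begin{equation}\label{unit}
 \lim_{p^2\to0^+}p^2{\cal A}=\gamma_2\left(T^*_{\mu\nu}T^{\mu\nu}
 -\frac{|T|^2}{d-2}\right)+\gamma_0|T|^2~,\qquad
 0\leq\gamma_0,\gamma_2<\infty~.
\end{equation}
The limit is understood for the coefficient of each tensor structure. This
condition refers to arbitrarily low energies, so a violation cannot be
attributed to physics at the cutoff.

By (\ref{limits}) and $\Pi_2=O(p^2)$, the first term in (\ref{amp}) does not
contribute to (\ref{unit}). Therefore $\gamma_2=0$ and
$\gamma_0=\lim p^2/\Pi_0$. On the other hand, dominated convergence in
(\ref{KLrep}) gives
\begin{equation}
 \lim_{p^2\to0^+}\Pi_0/p^2=-\kappa-\lambda(\{0\})~.
\end{equation}
Let $U\geq0$. There are three cases.
\begin{itemize}
\item The limit is negative. Then $\gamma_0<0$, and there is a massless
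ghost.
\item The limit is zero but $\Pi_0$ is not identically zero. Then
$p^2/\Pi_0$ is unbounded as $p^2\to0$, which also violates (\ref{unit}).
\item $\Pi_0$ vanishes identically. Then $U=0$, and the discontinuity across
the cut shows that $\lambda=0$ for every $s_0$. The trace has a vanishing
Wightman two-point function, so it annihilates the vacuum. By the
Reeh-Schlieder theorem \cite{SW}, a local operator which annihilates the
vacuum is zero. (The same final step is used in \cite{LPR}.)
\end{itemize}
We have thus proved the following statement, in which the bulk fields and
$\pi$ are classical and the brane theory is treated exactly.

\medskip\noindent{\bf Result 2.} {\em Let a unitary brane theory couple to
the bulk only through the induced metric, with an infra-red finite induced
Planck mass and $U\geq0$. If the coupled system is unitary at low energies,
then $U=0$ and the energy-momentum tensor of the brane theory is traceless
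as an operator.}\medskip

This is the conclusion suggested in \cite{K2}, including the vanishing of
$\widehat M_P$. Supersymmetry played no role in its derivation. In fact, the
argument applies to any smooth flat wall with any number of minimally
coupled scalars, as long as $A'(y_0)\neq0$. Equation (\ref{force}) still
gives $\widetilde T=0$, the equation for $h_{\mu\nu}$ is unchanged, and a
solution is obtained by exciting only $h_{\mu\nu}$ and $\pi=\psi/A'$. If
${\cal V}\equiv\int dy\,e^{(d-2)A}$ is infinite, nothing changes. If it is
finite, as in \cite{KL}, assume in addition that $\lambda(\{0\})=0$ and
$\Pi_2=Up^2+o(p^2)$. For $U>0$ we then get
\begin{equation}
 \gamma_0=\frac1{2(d-1)(d-2)}\left[\frac1{M^{d-1}{\cal V}+U}-\frac1U\right]
 <0~,
\end{equation}
while $U=0$ leads to the second or third case above.

\subsection{Non-conformal Branes}

The restriction on the couplings in Result 2 is essential. Consider the form
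factors (\ref{tree}) with $Z>0$ and $\sigma_{\phi\phi}\geq0$. If $U=0$,
inverting (\ref{D}) gives
\begin{equation}\label{healthy}
 {\cal A}=\frac{T^*_{\mu\nu}T^{\mu\nu}-|T|^2/(d-1)}{2M^{d-1}N_2}
 +\frac{|T|^2}{\cal N}+\frac{|rT+J|^2}{Zp^2+\sigma_{\phi\phi}}~.
\end{equation}
By (\ref{spectral}), this is a positive superposition of exchanges of
massive gravitons and of scalars with non-negative mass squared, whatever
the values of $T$ and $J$.

Now let $U>0$ and $Z>\kappa r^2$, and write $q\equiv p^2$. Then
\begin{equation}
 \det{\cal D}={\cal N}b\,(1-\kappa g)~,\qquad
 g(q)\equiv\frac q{\cal N}+\frac{r^2q}b~.
\end{equation}
For ${\rm Im}\,q>0$, equation (\ref{spectral}) gives
${\rm Im}(q/{\cal N})>0$, and we also have ${\rm Im}(q/b)\geq0$. Hence
${\cal D}$ is invertible there, and (\ref{D}) shows that the matrix
${\rm Im}({\cal D}/q)$ is negative semi-definite. It follows that
\[
 \Phi(q)\equiv q\,j^\dagger{\cal D}^{-1}j
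\]
has non-negative imaginary part in the upper half-plane, for any fixed $j$.

On the positive axis $g$ increases strictly from $g(0^+)\leq r^2/Z$ to
infinity. So $\det{\cal D}$ has exactly one positive zero, $q=p_*^2$, and it
is simple. For $0<q<p_*^2$ both $\det{\cal D}$ and ${\cal D}_{22}$ are
positive, and therefore $\Phi\geq0$.

By Nevanlinna's theorem \cite{Don}, a function analytic in the upper
half-plane with non-negative imaginary part has the form
\[
 a_0+a_1q+\int\left[\frac1{t-q}-\frac t{1+t^2}\right]d\nu(t)~,\qquad
 a_0\in{\mathbb R}~,\quad a_1\geq0~,\quad d\nu\geq0~,
\]
and $\nu$ vanishes on any interval where the function is real and analytic.
For $\Phi$ the measure is supported on $t\leq0$ and $t=p_*^2$. Since $\Phi$
is increasing and non-negative on $(0,p_*^2)$, the limit $\Phi(0^+)$ is
finite and non-negative. Subtracting this limit and dividing by $q$, we
obtain
\begin{equation}
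 j^\dagger{\cal D}^{-1}j=a_1+\frac{\Phi(0^+)}{p^2}
 +\int_{(0,\infty)}\frac{d\widetilde\nu(s)}{p^2+s}
 -\frac{\nu_*}{p^2-p_*^2}~,\qquad d\widetilde\nu\geq0~,\quad\nu_*\geq0~.
\end{equation}
The same reasoning applies to $q/(M^{d-1}N_2+Uq)$, which has no pole at
positive $q$. Thus the last term is the only unhealthy one in ${\cal A}$.

To locate this pole, let $\omega_{\min}\equiv\inf_{y\geq y_0}\omega(y)$.
Keep only $y>y_0$ in (\ref{N}), where $A\geq0$. The inequality of arithmetic
and geometric means gives
\begin{equation}
 N_0\geq2|p|\,\omega_{\min}\int_{y_0}^\infty dy\,|uu'|\geq
 \omega_{\min}|p|~.
\end{equation}
Inserting this and $q/b\leq1/Z$ into $\kappa g(p_*^2)=1$, we find
\begin{equation}\label{pstar}
 p_*\geq\frac{\omega_{\min}}{(d-2)L}\left(1-\frac{\kappa r^2}Z\right)~,
 \qquad L\equiv\frac U{M^{d-1}}~.
\end{equation}
Near the Minkowski vacuum $r\propto W/W_\phi$ is proportional to
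$\phi_+-\phi$. As the brane is moved in that direction, $r$ decreases and
$\omega_{\min}$ grows exponentially with $y_0$.

Finally, the trial function $u=e^{-|pz|}$, with
$z=\int_{y_0}^ye^{-A}dy$, gives $N_2\leq2|p|e^{(d-1)A(\infty)}$. In the same
limit $A(\infty)\to0$, so the spin two propagator is $d$-dimensional for
$|p|L\gg1$, as in \cite{DGP}. To summarize:

\medskip\noindent{\bf Result 3.} {\em Take the form factors (\ref{tree}) with
$Z>0$ and $\sigma_{\phi\phi}\geq0$, and arbitrary non-conformal sources. For
$U=0$ the amplitude has no ghosts or tachyons. For $U>0$ and $Z>\kappa r^2$
its only unhealthy singularity is one tachyonic pole, which obeys
(\ref{pstar}). At fixed $M$, $U$ and $Z$, this pole lies above any given
cutoff if the brane is far enough into the Minkowski tail of the wall.}

\section{Bulk Supersymmetry}

We now turn to the full non-linear equations, with no ansatz for the metric
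or for the shape of the brane. We assume that the bulk fields are smooth up
to the brane from each side, and that $\phi_-<\phi<\phi_+$ near it. We also
assume that the wall passes through the brane, meaning that on a dense
subset of $\Sigma$ the two one-sided values of $\partial_n\phi$ are non-zero
and have the same sign. This is the situation of \cite{K1,K2}. It excludes
orbifold branes, at which the scalar profile is reflected.

\subsection{Killing Spinors}

The covariant Killing spinor equations which reduce to (\ref{wall}) are (see,
e.g., \cite{FNSS})
\begin{equation}\label{killing}
 (\Gamma^M\partial_M\phi-\alpha W_\phi)\varepsilon=0~,\qquad
 \nabla_M\varepsilon=\tfrac12\beta W\,\Gamma_M\varepsilon~.
\end{equation}
Suppose that they have a non-zero solution on each side. Define $y$ as a
function of $\phi$ by $dy=d\phi/(\alpha W_\phi)$, and let
$Y_M\equiv\nabla_My$. The first equation says
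$Y_M\Gamma^M\varepsilon=\varepsilon$, so $Y^2=1$. Differentiating it and
using the second equation, we get
\begin{equation}\label{Q}
 Q_{MP}\Gamma^P\varepsilon=0~,\qquad
 Q_{MP}\equiv\nabla_MY_P-\beta W(G_{MP}-Y_MY_P)~.
\end{equation}
By the Clifford relation, the real vectors which annihilate a non-zero
spinor form a totally null subspace. In Lorentzian signature this subspace
has dimension at most one. Hence $Q$ has rank at most one.

The largest possible amount of supersymmetry is one half, when the Killing
spinors span the whole $+1$ eigenspace $E$ of $Y_M\Gamma^M$. The vectors
orthogonal to $Y$ which annihilate all of $E$ form a totally null subspace
invariant under $SO(1,d-1)$, which must be zero. As $Q_{MP}Y^P=0$, in this
case $Q=0$. The metric is then locally $dy^2+e^{2A(y)}\widetilde g$, and
(\ref{killing}) says that the spinors in $E$ are parallel with respect to
$\widetilde g$. The simple algebra $so(1,d-1)$ acts faithfully on $E$, so
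$\widetilde g$ is flat. A half-supersymmetric bulk is thus locally the wall
(\ref{wall}).

Now restrict $y$ to the brane. Since $\phi$ is continuous, the restriction
is the same from both sides. Let $\theta\equiv n^MY_M$. Decomposing
$Y=\widehat\nabla y+\theta n$ in $Y^2=1$ and in (\ref{Q}), we have on each
side
\begin{align}
 \theta^2&=1-(\widehat\nabla y)^2~,\label{theta}\\
 \theta K_{\mu\nu}&=\beta W(\widehat G_{\mu\nu}
 -\partial_\mu y\,\partial_\nu y)-\widehat\nabla_\mu\widehat\nabla_\nu y
 +Q_{\mu\nu}~.\label{thetaK}
\end{align}
Apart from $Q_{\mu\nu}$, the right-hand sides are intrinsic to the brane.
The two values of $\theta$ have the same sign, so (\ref{theta}) makes them
equal. Thus $[\partial_n\phi]=0$, that is, $\widetilde J=0$. Equation
(\ref{thetaK}) then gives
\begin{equation}
 \theta\,[K_{\mu\nu}]=[Q_{\mu\nu}]~,
\end{equation}
so $[K_{\mu\nu}]$ has rank at most two. If
$\widetilde T_{\mu\nu}\propto\widehat G_{\mu\nu}$, then (\ref{junction})
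makes $[K_{\mu\nu}]$ proportional to $\widehat G_{\mu\nu}$, which has rank
$d>2$. Hence $[K_{\mu\nu}]=0$. If both sides are half-supersymmetric, then
$[K_{\mu\nu}]=0$ with no assumption on $\widetilde T_{\mu\nu}$. These
conclusions extend from the dense subset to all of $\Sigma$ by continuity.

\medskip\noindent{\bf Result 4.} {\em Let the wall pass through the brane,
and let each side admit a Killing spinor. Then $\widetilde J=0$, and if
$\widetilde T_{\mu\nu}\propto\widehat G_{\mu\nu}$, then
$\widetilde T_{\mu\nu}=0$. If each side preserves half of the
supersymmetries, then $\widetilde T_{\mu\nu}=\widetilde J=0$ in every state
of the brane. This holds for any brane action built from
$\widehat G_{\mu\nu}$, $\phi$ and brane fields.}\medskip

The equations $\widetilde T_{\mu\nu}=\widetilde J=0$ are those that
$S_\Sigma$ would give with no bulk at all. Conversely, a hypersurface in the
wall on which they hold, together with the matter equations, solves the full
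system by (\ref{junction}). This is the stealth mechanism of \cite{CV}.

\subsection{Brane Cosmological Constant}

Consider the model of \cite{K2}, with $U>0$, $Z=0$ and no matter
excitations. Let the brane be an Einstein manifold with cosmological
constant $\widetilde\Lambda$, normalized by
$\widehat R_{\mu\nu}=\widetilde\Lambda\widehat G_{\mu\nu}/(d-2)$. Then
$\widetilde T_{\mu\nu}=U(\widetilde\Lambda-\widehat\Lambda)
\widehat G_{\mu\nu}$, and Result 4 gives
\begin{equation}\label{noscreening}
 \widetilde\Lambda=\widehat\Lambda
\end{equation}
for any amount of bulk supersymmetry. In \cite{K1,K2} the brane was taken to
be a slice of constant $y$, which forces $\widetilde\Lambda=0$. Let us drop
this restriction and find which values can occur for a maximally symmetric
brane in a half-supersymmetric bulk.

If $\sigma(\phi)$ is not constant on any interval, then
$\widetilde J=-\sigma_\phi=0$ makes $\phi$ constant on the connected brane.
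The brane is then a flat slice, and a solution exists if and only if
$\sigma$ and $\sigma_\phi$ have a common zero. This is the usual fine-tuning.

Now let $\widehat\Lambda$ be independent of $\phi$, and let
$C\equiv\widehat\Lambda/[(d-1)(d-2)]$ be the sectional curvature of the
brane. The wall has sectional curvature $-A'^2$ on planes orthogonal to $Y$,
and $-A'^2-A''$ on planes containing $Y$. With $t\equiv\widehat\nabla y$, the
Gauss equation is therefore the following identity for tangent vectors
$a,b$:
\begin{equation}\label{gauss}
 Ka\wedge Kb=(C+A'^2)\,a\wedge b
 +A''\left\{(t\cdot a)\,t\wedge b+(t\cdot b)\,a\wedge t\right\}~.
\end{equation}
If $t^2\neq0$, restrict and project (\ref{gauss}) to $t^\perp$, where the
last term vanishes. If $t^2=0$, keep the whole tangent space, on whose
bivectors the last term is nilpotent. In either case we obtain a real matrix
of size at least three whose complex eigenvalues satisfy
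$k_ik_j=C+A'^2$ for all $i\neq j$. If $C+A'^2\neq0$, these eigenvalues are
all equal. They are then real, because the trace is real. Therefore
\begin{equation}\label{lower}
 C\geq-A'^2>-k^2~.
\end{equation}

Every value $C>-k^2$ occurs. For $C=0$ take a slice. For $C=-1/\ell^2$ with
$1/\ell<k$, work in the region $A'>1/\ell$ and define a curve in the
$(y,x^1)$ plane by
\begin{equation}
 A(y(\tau))=\tau/\ell~,\qquad\dot x^1=e^{-A}\sqrt{1-\dot y^2}~.
\end{equation}
Here $\dot y=1/(\ell A')<1$. The hypersurface swept out by the other
coordinates has metric $d\tau^2+e^{2\tau/\ell}dx_\perp^2$, where
$dx_\perp^2$ is the $(d-1)$-dimensional Minkowski metric. It is a region of
AdS space.

For $C=H^2>0$ we give a global construction. It is a Lorentzian counterpart
of the rotational hypersurfaces of \cite{LMS}. Write de Sitter space as
$X^\mu X_\mu+w^2=H^{-2}$, and map it into the wall by
\begin{equation}\label{dSmap}
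 w=w(y)~,\qquad x^\mu=e^{-A(y)}X^\mu~.
\end{equation}
Since $X\cdot dX=-w\,dw$, the induced metric is
\[
 dX^2+\left\{1+A'^2(H^{-2}-w^2)+2A'ww'\right\}dy^2~.
\]
It equals the de Sitter metric $dX^2+dw^2$ if and only if
$(w'-A'w)^2=1+A'^2/H^2$. Taking the positive root gives a linear equation,
\begin{equation}
 w'=A'(w+w_*)~,\qquad w_*(y)\equiv\sqrt{H^{-2}+A'^{-2}}~,
\end{equation}
whose solution is
\begin{equation}\label{dSsol}
 w=-w_*+e^A\left(C_1+\int_{y_1}^ye^{-A}w_*'\,dy\right)~.
\end{equation}
We have $w_*'>0$ because $A''<0$. So for $C_1>0$ the function $w$ is strictly
increasing on $y>y_1$. It is unbounded, since $A'\to0$ and $A'w_*\geq1$. As
$w_*>1/H$, for small $C_1$ the brane contains the whole region
$w\geq-1/H$, which includes the spatial sphere of minimal radius.

Near the AdS vacuum $w_*'\propto\phi'^2\propto
\exp(2\alpha W_{\phi\phi}(\phi_-)y)$. If
$2\alpha W_{\phi\phi}(\phi_-)>k$, we may therefore take $y_1=-\infty$. In the
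example (\ref{example}) this condition reads $v^2<3(d-1)^2/4$, and is
satisfied. The brane is then the zero set of $e^{2A}x^2+w(y)^2-H^{-2}$. The
gradient of this function does not vanish there: at $x=0$ its $y$ derivative
is $2ww'\neq0$. So the brane is a smooth, properly embedded hypersurface
without boundary. It is isometric to the region $w>-\sqrt{H^{-2}+k^{-2}}$ of
de Sitter space, and it ends only at the Poincar\'e horizon of the bulk.

\medskip\noindent{\bf Result 5.} {\em In the model of \cite{K2} with
$\widehat M_P>0$ and $\widehat\Lambda$ independent of $\phi$, a maximally
symmetric brane through which a half-supersymmetric wall passes exists, at
least locally, if and only if
\[
 \widehat\Lambda>-(D-2)(D-3)k^2~.
\]
Its cosmological constant equals $\widehat\Lambda$. For every
$\widehat\Lambda>0$, equations (\ref{dSmap}) and (\ref{dSsol}) give an exact
de Sitter solution whose bulk is the undeformed BPS wall.}

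\subsection{Cosmological Solutions}

In the same model, let us add matter of density $\rho$ and arbitrary equation
of state, coupled only to the induced metric. Then $\widetilde J=0$
identically. For a Robertson-Walker brane with spatial curvature ${\sf k}$,
the equation $\widetilde T_{\mu\nu}=0$ reduces to energy conservation and
\begin{equation}\label{friedmann}
 (d-1)(d-2){\cal H}^2=\widehat\Lambda+\rho/U~,\qquad
 {\cal H}^2\equiv(\dot a^2+{\sf k})/a^2~.
\end{equation}
It remains to embed the solutions in the wall.

For ${\sf k}=0$ we use a moving planar brane, as in \cite{mirage}:
\begin{equation}
 A(y(\tau))=\ln a(\tau)~,\qquad\dot x^0=e^{-A}\sqrt{1+\dot y^2}~.
\end{equation}
This brane separates the AdS and Minkowski regions. It accommodates
$a<e^{A(\infty)}$, and hence, after rescaling $a$, any expanding history up
to any finite time.

For ${\sf k}=-1$ there is no such limitation. Let $\dot a>0$ and
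${\cal H}>0$. Set $x^\mu=e^{-A(y(\tau))}a(\tau)\,e^\mu$, where $e^\mu$ runs
over the unit future hyperboloid. The induced metric is
\[
 -\left\{(\dot a-aA'\dot y)^2-\dot y^2\right\}d\tau^2+a^2de^2~.
\]
Choose $y(\tau)$ to solve
\begin{equation}\label{open}
 \dot y=\frac{a{\cal H}^2}{A'\dot a+\Delta}~,\qquad
 \Delta\equiv\sqrt{A'^2+{\cal H}^2}~.
\end{equation}
Then $\dot a-aA'\dot y=(\dot a\Delta+A')/(A'\dot a+\Delta)$. Moreover,
\[
 (\dot a\Delta+A')^2-(A'\dot a+\Delta)^2=(\dot a^2-1){\cal H}^2
 =a^2{\cal H}^4~,
\]
so the expression in braces equals one. Since
$0<\dot y\leq a{\cal H}<\dot a$, the solution of (\ref{open}) exists as long
as $a(\tau)$ does.

\medskip\noindent{\bf Result 6.} {\em Every expanding open solution of
(\ref{friedmann}) with ${\cal H}>0$ is, for its entire history, an exact
solution of this model whose bulk is the undeformed BPS wall. This includes
non-conformal matter such as dust.}

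\section{Remarks}

The two properties attributed to bulk supersymmetry in \cite{K2} have
different fates. Conformality is indeed necessary for a brane that couples
only to the induced metric and has $U\geq0$. The reason is unitarity of the
bending mode, and a coupling to the bulk scalar removes the requirement. The
cosmological constant is not protected: by (\ref{noscreening}), a
supersymmetric bulk leaves it at its $d$-dimensional value.

We have not studied the stability of the curved solutions of section IV.
Their flat counterpart has a massless ghost by section III B, so they should
be read as statements about what supersymmetry allows. The absence of
protection does not depend on this. In the ghost-free model (\ref{healthy}),
a vacuum with constant $\phi$ on the brane has
$\widetilde T_{\mu\nu}=-\sigma\widehat G_{\mu\nu}$. By Result 4, any non-zero
vacuum energy then breaks all supersymmetry on at least one side of the
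brane.

Finally, Results 2 and 3 do not include loops of the bulk fields or of the
bending mode. The model with a large brane Planck mass in Result 3 still
needs the tuning $\sigma=\sigma_\phi=0$, and its spin two exchange has the
massive tensor structure of \cite{DGP}. Whether non-linear effects restore
Einstein gravity in it, and at what scale the bending mode becomes strongly
coupled, remain open questions.

\end{document}
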